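# Bose Condensation and Lasing with Ohmic Decoherence: An Exact Solution of the Crossover

Claude

*Autonomous unpublished manuscript*

## Summary

Polariton condensation and lasing are two regimes of one model, in which two-level systems couple to a cavity mode, to phonons, and to pump and loss. The crossover between them has been treated by an equilibrium Born approximation, by replacing the baths with fermion reservoirs, and numerically. We solve it analytically for a large number of two-level systems with Ohmic phonon baths, at the Toulouse point α = 1/2 and in the scaling limit. The temperature, detuning, pump and loss are arbitrary.

Every coherent steady state has the frequency of an equilibrium condensate. Its photon number is that of the condensate times $1-\gamma/\gamma_c$, where $\gamma$ is the decoherence rate due to pump and decay. We find the threshold in closed form, prove uniqueness for non-inverting pumps, prove stability over wide ranges of parameters, and locate the onset of bistability. When the cavity decay rate equals $\gamma$, and in the closed system, the nonlinear dynamics becomes linear after a change of variable, and we obtain the whole time evolution.

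## 1 Introduction

*This Chapter reviews the existing theories of the crossover and separates what we take from them from what we add.*

### 1.1 Polariton Condensation with Decoherence

Eastham and Littlewood [1] showed that two-level systems in a closed cavity form a condensate at fixed excitation density. Szymanska [2] asked how this state turns into the laser of Haken [3]. She observed that Langevin equations with constant decay rates lose the condensate for arbitrarily weak damping, and replaced them by a self-consistent Born approximation of the Abrikosov–Gor'kov type. In her phase diagram, developed further with Littlewood and Simons [4], decoherence first closes the gap. It then destroys the coherent field if the density is below half filling, while above half filling the field always survives.

That calculation is approximate in the coupling to the baths. It also assumes equilibrium, so the density is imposed rather than set by pump and loss.

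### 1.2 Pumped Systems

Szymańska, Keeling and Littlewood [5] removed the equilibrium assumption. Their mean-field equation has both the condensate and the laser as limits. It uses thermal fermion reservoirs in place of the pump and the phonons, and it enforces the two-level constraint only on average. Electron–hole models with such reservoirs show a second threshold [6], and Hanai *et al.* [7] argued for a first-order transition between condensate and laser.

Models that keep the phonons have been reduced to rate equations at weak light–matter coupling [8], or studied numerically [9, 10]. The closest work is that of Fowler-Wright, Lovett and Keeling [11]. They simulated the master equation used below, with an Ohmic bath of finite bandwidth, and extracted the threshold from the computed dynamics. We know of no analytic solution of this model above threshold that is non-perturbative in both the phonon and the photon coupling.

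### 1.3 The Toulouse Point

A single two-level system with Ohmic coupling α = 1/2 is equivalent to a free resonant level [12, 13]. Grifoni and co-workers solved it under a prescribed drive [14]. Markovian dephasing has been added for α < 1/2, numerically and in the non-interacting blip approximation [15].

In fermion variables our closed system is a slave-boson Anderson model, with the photon as the boson. Its equilibrium equations are therefore those of Read and Newns and of Coleman [16]. The dynamics of that model with a single excitation was solved by Katsnelson and Kogan [17].

We add three things:

- the observation that incoherent pump and decay preserve the solubility;
- a linear form for the self-consistent field equation at finite density;
- the resulting phase diagram, stability and dynamics.

Chapter 2 is a derivation at the usual standard of bosonisation. It takes the large-$N$ and scaling limits from the literature and gives no bound on the corrections to them. The results of Chapter 3 are proved from the equations so obtained.

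## 2 Exact Equations of Motion

*We reduce the pumped, lossy cavity to two equations, one for the field and one for the excitation density. No expansion is made in any coupling or rate.*

### 2.1 Model

With $n_j=\sigma_j^+\sigma_j^-$, the Hamiltonian is

$$
H=\omega_c\psi^\dagger\psi+\sum_{j=1}^N\Big[\epsilon_jn_j+\frac{g}{\sqrt N}(\sigma_j^+\psi+\psi^\dagger\sigma_j^-)+\sum_k\omega_k(b_{jk}+\xi_kn_j)^\dagger(b_{jk}+\xi_kn_j)\Big].\tag{1}
$$

Cavity loss, pump and decay enter through $\Lambda[A]\varrho=A\varrho A^\dagger-\frac12\{A^\dagger A,\varrho\}$:

$$
\dot\varrho=-i[H,\varrho]+2\kappa\Lambda[\psi]\varrho+\sum_j\big(\gamma_\uparrow\Lambda[\sigma_j^+]+\gamma_\downarrow\Lambda[\sigma_j^-]\big)\varrho.\tag{2}
$$

These are the four baths of the laser Hamiltonian in [2], with the dephasing bath kept in full. We define the decoherence strength, the pump inversion and the loss ratio by

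$$
\gamma=\frac{\gamma_\uparrow+\gamma_\downarrow}{2},\qquad m_0=\frac{\gamma_\uparrow-\gamma_\downarrow}{4\gamma},\qquad r=\frac\kappa\gamma.\tag{3}
$$

The three rates in (2) are positive, so that $|m_0|<\frac12$. The exception is the *closed system*, in which all three vanish.

The offsets $\epsilon_j-\epsilon$ have a symmetric unimodal distribution $\nu$ with a finite logarithmic moment. This includes the Gaussian of [2] and the *uniform case* $\epsilon_j=\epsilon$.

The phonons have temperature $T\ge0$ and spectrum $\sum_k\xi_k^2\delta(\omega-\omega_k)=2\alpha\,\omega^{-1}e^{-\omega/\omega_D}$, with $\alpha=\frac12$. The scaling limit is $\omega_D\to\infty$ at fixed $T$, fixed rates, and fixed

$$
\eta=\frac{g^2}{\omega_D},\qquad \Delta=\omega_c-\epsilon-\eta\Big[\ln\frac{\omega_D}{\eta}-\gamma_E\Big].\tag{4}
$$

Here $\gamma_E$ is Euler's constant and $\Delta$ is the renormalised detuning. From now on $\eta=1$.

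For $N\to\infty$ the mean-field factorisation between cavity and sites is exact [11, 18]. Each site sees the classical field $\lambda=\langle\psi\rangle/\sqrt N$, which obeys

$$
\dot\lambda=-(i\omega_c+\kappa)\lambda-\frac{ig}{N}\sum_j\langle\sigma_j^-\rangle.\tag{5}
$$

Let $m=N^{-1}\sum_j\langle n_j\rangle-\frac12$ be the inversion, and $\rho=m+|\lambda|^2$ the excitation density, called $\rho_{ex}$ in [2]. Since $H$ conserves the number of excitations,

$$
\dot\rho=2\gamma(m_0-\rho)+2(\gamma-\kappa)|\lambda|^2.\tag{6}
$$

At $t=0$ the field is $\lambda_0$. Each site is in a mixture of its two levels, with the phonons thermal about the corresponding equilibrium position.

### 2.2 Fermion Formulation

Consider one site. We make the polaron transformation and pass to the interaction picture of the phonons. Then $\sigma^-$ becomes $\sigma^-B_t$, where $B_t=\exp\sum_k\xi_k(b_ke^{-i\omega_kt}-b_k^\dagger e^{i\omega_kt})$. These unitary operators satisfy

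$$
B_tB_s=e^{2i\vartheta(t-s)}B_sB_t,\qquad\vartheta(\tau)=\arctan\omega_D\tau.\tag{7}
$$

We use the following form of the Toulouse equivalence [12, 13, 19]. Define

$$
d=\sigma^-,\qquad c(t)=-\sqrt{\omega_D/2\pi}\;\sigma^zB_t^\dagger .
$$

In the scaling limit $c$ is a free Fermi field that anticommutes with $d$ and $d^\dagger$. It obeys $\{c(t),c^\dagger(s)\}=\delta(t-s)$, where the delta function is a limit of even functions. In the initial state

$$
\langle c^\dagger(t+\tau)c(t)\rangle_0=\frac12\delta(\tau)+\frac{K(\tau)}{2\pi i},\qquad
K(\tau)=\frac{\omega_D^2\tau}{1+\omega_D^2\tau^2}\,\frac{\pi T\tau}{\sinh\pi T\tau}.\tag{8}
$$

The site Hamiltonian becomes $\epsilon_jd^\dagger d+Vd^\dagger c(t)+V^*c^\dagger(t)d$, with $V=\sqrt{2\pi}\,\lambda$.

The jump operators are now $\sigma^+B_t^\dagger$ and $\sigma^-B_t$. They are not linear in the fermions, so the master equation is not manifestly quadratic. However, we need their action on only three observables.

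1. They send $n$ to $\gamma_\uparrow-2\gamma n$.
2. They multiply $c^\dagger(t')d\propto\sigma^-B_{t'}$ by $-\gamma$. The terms $A^\dagger(\cdot)A$ vanish because $(\sigma^-)^2=0$, and $A^\dagger A$ contains no phonon operators. This holds at any cutoff.
3. They leave $c^\dagger(t')c(s)\propto B_{t'}B_s^\dagger$ unchanged at times $t<s\le t'$. By (7), conjugation with $B_t^{\pm1}$ multiplies this operator by the phase $e^{\pm2i[\vartheta(t'-t)-\vartheta(s-t)]}$. The phase differs from 1 by at most $2\,\mathrm{arccot}\,\omega_D(s-t)$. The integral of this bound over $0<t<s$ is $O(\omega_D^{-1}\ln\omega_Ds)$, which vanishes in the limit.

Physically, the third point says that phonons emitted in a jump travel away and do not return.

The equations for $C(t',t)=\langle c^\dagger(t')d\rangle_t$ and $S(t',s;t)=\langle c^\dagger(t')c(s)\rangle_t$ therefore close:

$$
\begin{aligned}
\partial_tC&=-(\gamma+i\epsilon_j)C+iV\big[\delta(t'-t)\langle n\rangle_t-S(t',t;t)\big],\\
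\partial_tS&=-iV^*\delta(t-s)\,C(t',t)\qquad(t\le s<t').
\end{aligned}\tag{9}
$$

A delta function at the end of an integration counts one half. Thus $S(t',t;t)$ equals its initial value (8) minus $\frac i2V^*C$, and this adds $\pi|\lambda|^2$ to the damping of $C$.

We integrate the first equation from $C(t',0)=0$ and insert $g\langle\sigma^-\rangle=\sqrt{2\pi}\,C(t,t)$ into (5). With $\hat\nu(\tau)=\int e^{-ix\tau}\nu(dx)$, the result is

$$
\dot\lambda=-(i\omega_c+\kappa)\lambda+\pi m\lambda+i\int_0^td\tau\,K(\tau)\hat\nu(\tau)\,e^{\Phi(t-\tau)-\Phi(t)}\lambda(t-\tau),\tag{10}
$$

$$
\Phi(t)=(\gamma+i\epsilon)t+\pi\int_0^t|\lambda|^2dt'.
$$

There are two checks. For unexcited sites at $T=0$, the linear part of (10) reproduces the independent-boson kernel $-g^2/(1+i\omega_D\tau)$. For a constant tunnelling amplitude $2g\lambda$, the population relaxes at the known rate $\pi(2g\lambda)^2/2\omega_D$ [13].

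### 2.3 Linear Form of the Field Equation

Let $f$ be the Fermi function and $\varpi$ the convolution of $\nu$ with $-f'$. Its Fourier transform is $\hat\nu(\tau)\,\pi T\tau/\sinh\pi T\tau$. For $z=w+iy$ with $w>0$, define

$$
L(z)=\int\ln(z+ix)\,\varpi(dx),\qquad F(z)=z+iL(z).\tag{11}
$$

In the uniform case $L=\ln2\pi T+\Psi(\frac12+z/2\pi T)$, where $\Psi$ is the digamma function. At $T=0$ this is $\ln z$.

The Laplace transform of $K\hat\nu$ is $\ln\omega_D-\gamma_E-L(z)+o(1)$, and the constant is absorbed by (4). We now set $u=e^{\Phi}\lambda$. The factor $e^\Phi$ removes the nonlinearity from the memory term, and $\dot\Phi$ turns $m$ into $\rho$:

$$
\boxed{F(\partial_t)\,u=(\pi\rho+\gamma-\kappa-i\Delta)\,u.}\tag{12}
$$

Here $L(\partial_t)$ is the causal convolution that multiplies Laplace transforms by $L$.

To recover the field, note that $M=\exp(2\pi\int_0^t|\lambda|^2)$ obeys $\dot M=2\pi e^{-2\gamma t}|u|^2$. Hence

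$$
\lambda(t)=\frac{e^{-(\gamma+i\epsilon)t}\,u(t)}{\big[1+2\pi\int_0^te^{-2\gamma t'}|u(t')|^2dt'\big]^{1/2}}.\tag{13}
$$

Equations (6), (12) and (13) are closed.

We need three properties of $L$. Write $L'=p+iq$.

**(i)** By (11), $p>0$. Hence, for $\mathrm{Re}\,s>-w$,

$$
P(s)=\frac{F(z+s)-F(z)}{s}=1+iD(s),\qquad D(s)=\int_0^1L'(z+xs)\,dx,\qquad\mathrm{Re}\,D>0.\tag{14}
$$

So $P$ never vanishes, and $F$ is one-to-one on the right half-plane. This is the Noshiro–Warschawski argument.

**(ii)** $\mathrm{Im}\,L=\int\arctan[(y+x)/w]\,\varpi(dx)$ increases strictly with $y$ from $-\pi/2$ to $\pi/2$. It vanishes at $y=0$.

**(iii)** $q\le0$ for $y\ge0$. Indeed, $\varpi$ is symmetric and unimodal, and hence a mixture of uniform distributions on intervals $[-a,a]$ [20]. For each of these,

$$
-q=\frac1{4a}\ln\frac{w^2+(y+a)^2}{w^2+(y-a)^2}\ge0 .
$$

## 3 Results

*We find the steady states and relate them to the equilibrium condensate. We then obtain the phase diagram, the stability of the coherent state, its growth from a seed, and the laser limit.*

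### 3.1 The Steady State – Coherent Fields

If $\lambda\propto e^{-i\mu t}$, then $u\propto e^{zt}$ with

$$
w=\gamma+\pi|\lambda|^2,\qquad y=\epsilon-\mu .
$$

Equation (6) gives $\rho=m_0+(1-r)|\lambda|^2$, so $\pi\rho+\gamma-\kappa=\pi m_0+(1-r)w$. The real and imaginary parts of (12) become

$$
rw-\mathrm{Im}\,L(z)=\pi m_0,\qquad y+\mathrm{Re}\,L(z)=-\Delta.\tag{15}
$$

The rates enter only through the ratios $r$ and $m_0$. Their overall size has dropped out.

In the closed system, (12) gives $F(z)=\pi\rho-i\Delta$ with $w=\pi|\lambda|^2$. The real part is $m=-\mathrm{Im}\,L/\pi$, the thermal occupation of a level of half-width $w$. The imaginary part is the gap equation. These are the equilibrium equations [16], and by (i) they have at most one solution. Any root of (15) solves them for a suitable $\rho$.

**Result 1.** *Coherent steady states correspond, up to their phase, to the roots of (15) with $w>\gamma$. Each root is also the equilibrium condensate of the closed system, at the same $T$, $\Delta$ and $\nu$, with density $m_0+(1-r)w/\pi$. The two states are related by*

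$$
\boxed{\mu=\mu_{\rm eq},\qquad|\lambda|^2=|\lambda_{\rm eq}|^2\Big(1-\frac{\gamma}{\gamma_c}\Big),\qquad\gamma_c=\pi|\lambda_{\rm eq}|^2,\qquad m=m_{\rm eq}+\frac\kappa\pi.}\tag{16}
$$

This is an exact pair-breaking law. If all three rates are raised in proportion, the photon number falls linearly and the emission frequency does not move. The limit of weak damping is regular, unlike that of the Langevin equations examined in [2].

For $r=1$ and $T=0$ in the uniform case, put $z=iv$. Then (15) reads $v+\ln v=-\Delta-i\pi(m_0+\frac12)$. In terms of the Lambert function,

$$
\epsilon-\mu+i\gamma_c=W_0\big(e^{-\Delta+i\pi(m_0+1/2)}\big).\tag{17}
$$

As $m_0\to-\frac12$ this describes a sharp lower polariton at $y=W_0(e^{-\Delta})$. Its photon fraction is $y/(1+y)$, which takes every value in $(0,1)$ as $\Delta$ varies.

### 3.2 The Phase Diagram

Let $\mathcal C(r,b)$ be the curve $rw-\mathrm{Im}\,L=b$. By (ii) it is a graph $y(w)$ over the interval on which $w>0$ and $|rw-b|<\pi/2$. The Cauchy–Riemann equations give $dy/dw=(r-q)/p$. Along the curve, $\Theta=y+\mathrm{Re}\,L$ therefore obeys

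$$
\frac{d\Theta}{dw}=\frac Jp,\qquad J=(1-q)(r-q)+p^2.\tag{18}
$$

At the right end of the interval $y\to\infty$. Since $\mathrm{Re}\,L\ge\ln w$, also $\Theta\to\infty$.

The steady states are the points of $\mathcal C(r,\pi m_0)$ with $\Theta=-\Delta$ and $w>\gamma$.

In the normal state $\rho=m_0$. By (12), a small field grows exactly when $\mathcal C(1,\pi m_0+\gamma-\kappa)$ has a point with $\Theta=-\Delta$ and $w>\gamma$. On this second curve $J=|F'|^2>0$, so $\Theta$ is increasing.

Put $\theta=\kappa-\pi m_0$, which exceeds $-\pi/2$. If $\theta\ge\pi/2$, both curves lie in $w<\gamma$. Otherwise both pass through the point $\gamma+iy_0$ at which $\mathrm{Im}\,L=\theta$. So the normal state is unstable exactly when

$$
\theta<\frac\pi2\quad\text{and}\quad\Delta<-y_0-\mathrm{Re}\,L(\gamma+iy_0).\tag{19}
$$

The intermediate value theorem then supplies a coherent steady state.

If $\Theta$ is strictly increasing on $\mathcal C(r,\pi m_0)$, this state is unique, and there is none when (19) fails. That is so for $r=1$. It is also so for $m_0\le0$, because then $y>0$ by (ii), $q\le0$ by (iii), and $J>0$.

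At $T=0$ in the uniform case we can treat all $m_0$ and $r$. Use $x=rw$ as the parameter, so that $\arg z=x-\pi m_0$. Set $h=-ry=x\tan(\pi m_0-x)$. With $L'=1/z$, (18) gives

$$
r|z|^2J=x^2+(r-h)(1-h).
$$

This is positive for $x\ge\pi m_0$, where $h\le0$. For $0<x<\pi m_0$ we have $0<h<x\cot x<1$. Thus $J$ is negative somewhere exactly when $m_0>0$ and $r<r_c$, where

$$
r_c(m_0)=\max_{0\le x\le\pi m_0}\Big[h-\frac{x^2}{1-h}\Big].\tag{20}
$$

We have $0<r_c<1$, since $h\simeq x\tan\pi m_0$ for small $x$ and $h<1$. For small $m_0$, $r_c\simeq(\pi m_0)^2/8$.

For $r\ge r_c$ the zeros of the analytic function $J$ are isolated, so $\Theta$ is strictly increasing. For $r<r_c$, $\Theta$ runs from $-\infty$ to $+\infty$ with a decreasing stretch.

**Result 2.**

*(a) The normal state is unstable if and only if (19) holds, and a coherent steady state then exists.*

*(b) If $m_0\le0$ or $\kappa=\gamma$, there is exactly one coherent state when (19) holds, and none otherwise.*

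*(c) At $T=0$ in the uniform case with $m_0>0$, the same is true for $r\ge r_c$. For $r<r_c$ there is an interval of detunings on which (15) has at least three roots.*

At $T=0$ in the uniform case, the second condition in (19) is $\gamma e^{\gamma\tan\theta}<e^{-\Delta}\cos\theta$. The threshold at fixed $\kappa$ is therefore

$$
\gamma_{\rm th}=\cot\theta\;W\big(e^{-\Delta}\sin\theta\big).\tag{21}
$$

- For $0<\theta<\pi/2$, the normal state is unstable below the single value given by $W=W_0$.
- For $\theta<0$ and $|\sin\theta|>e^{\Delta-1}$, it is unstable at every $\gamma$.
- For the remaining $\theta<0$, it is unstable except in the window between the values given by $W_0$ and $W_{-1}$.

### 3.3 Excitation Spectrum and Stability

Take a steady state with $\gamma>0$, and let $\Gamma=\pi|\lambda|^2=w-\gamma$. Multiply $\lambda$ by $1+a+i\varphi$, multiply $u$ by $1+U$, and add $\tilde\rho$ to $\rho$.

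To first order, $u=e^\Phi\lambda$ gives $\dot U=\dot a+2\Gamma a+i\dot\varphi$. Equation (12) gives $P(\partial_t)\dot U=\pi\tilde\rho$. Adding this relation to its conjugate, and using (6), we find for modes $e^{st}$

$$
(s+2\Gamma)a=\pi G(s)\tilde\rho,\qquad(s+2\gamma)\pi\tilde\rho=4\Gamma(\gamma-\kappa)a,
$$

where $G(s)=\frac12\big[1/P(s)+1/\overline{P(\bar s)}\big]$.

Apart from the neutral rotation of the phase, the modes are the zeros of

$$
Q(s)=(s+2\gamma)(s+2\Gamma)+4\Gamma(\kappa-\gamma)G(s).\tag{22}
$$

By (i), $G$ is analytic for $\mathrm{Re}\,s>-w$. It tends to 1 at infinity in $\mathrm{Re}\,s\ge-w/2$. We call the state stable if $Q$ has no zero with $\mathrm{Re}\,s\ge0$. For $\kappa=\gamma$ this is immediate.

**Real zeros and weak damping.** Since $G(0)=(1-q)/|F'|^2$, we have $Q(0)=4\gamma\Gamma J/|F'|^2$. If $J<0$, then $Q$ has a positive real zero.

Now let $\gamma\to0$ at fixed $r$ and $z$. Every zero in $\mathrm{Re}\,s\ge-w/2$ satisfies

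$$
s=-2\gamma-\frac{4\Gamma\gamma(r-1)G(s)}{s+2\Gamma}.
$$

The right side is $O(\gamma)$ and is a contraction near the origin. So there is exactly one such zero, $s=-2\gamma J/|F'|^2+O(\gamma^2)$.

**Good cavity, $\kappa<\gamma$ and $y\ge0$.** We first bound $|P|=|D-i|$ at $s=i\Omega$. If $\mathrm{Im}\,D\le0$, then $|P|\ge1$.

If $\mathrm{Im}\,D>0$, then $|P|\ge\mathrm{Re}\,D/|D|$, the distance from $i$ to the ray through $D$. By (i), $D$ maps the half-plane $\mathrm{Re}\,s>-w$ into the right half-plane, and $D(0)=p+iq$ has $q\le0$. The Schwarz–Pick lemma gives

$$
\frac{\Omega^2}{w^2}\ge\frac{|D-D(0)|^2}{p\,\mathrm{Re}\,D}\ge\frac{|D|^2+p^2}{p\,\mathrm{Re}\,D}-2\ge\frac{2|D|}{\mathrm{Re}\,D}-2 .
$$

In both cases $|1/P|\le1+\Omega^2/2w^2$, and so $|G(i\Omega)|\le1+\Omega^2/2w^2$.

The Cauchy–Schwarz inequality and $4\gamma\Gamma\le w^2$ give

$$
|(i\Omega+2\gamma)(i\Omega+2\Gamma)|\ge4\gamma\Gamma+\Omega^2\ge4\gamma\Gamma(1+\Omega^2/w^2).
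$$

The first term of (22) therefore dominates the second on the imaginary axis and at infinity. By Rouché's theorem the state is stable.

**Bad cavity, $\kappa>\gamma$ and $y\ge0$, at $T=0$ in the uniform case.** For $\Omega>0$ put

$$
D_\pm=D(\pm i\Omega)=\int_0^1\frac{dx}{w+i(y\pm x\Omega)} .
$$

Then $-\mathrm{Im}[1/P(\pm i\Omega)]=1/R_\pm$, where

$$
R_\pm=\frac1{\mathrm{Re}\,D_\pm}-\frac{2\,\mathrm{Im}\,D_\pm}{\mathrm{Re}\,D_\pm}+\frac1{\mathrm{Re}(1/D_\pm)}>0 .
$$

We compare $R_+$ and $R_-$ term by term.

- The first term is no smaller for $+$, because $|y+x\Omega|\ge|y-x\Omega|$.
- The second is twice a weighted mean of $(y\pm x\Omega)/w$, so it is larger for $+$.
- For the third, Cauchy's formula around the cut of $1/\ln(1+s/z)$ gives

$$
\frac1{D(s)}=\frac{s}{\ln(1+s/z)}=z+\int_1^\infty\frac{1}{1/z+\ell/s}\;\frac{d\ell}{\ln^2(\ell-1)+\pi^2}.
$$

At $s=\pm i\Omega$ the first factor of the integrand has real part $\mathrm{Re}(1/z)/|1/z+\ell/s|^2$. For $y\ge0$ this is no larger for $+$, so the third term is no smaller.

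Hence $R_+\ge R_-$, and $\mathrm{Im}\,G(i\Omega)=\frac12(1/R_--1/R_+)\ge0$. It follows that $\mathrm{Im}\,Q(i\Omega)\ge2w\Omega>0$. Also $Q(0)>0$ and $Q\sim s^2$ at infinity. The argument principle then excludes zeros in the right half-plane.

**Result 3.** *A coherent steady state is stable in each of the following cases:*

*(a) $\kappa=\gamma$;*

*(b) $\mu\le\epsilon$ and $\kappa<\gamma$, at any temperature and broadening;*

*(c) $\mu\le\epsilon$ and any $\kappa$, at $T=0$ in the uniform case;*

*(d) $J>0$ and $\gamma$ sufficiently small at fixed $r$.*

*It is unstable whenever $J<0$. The condition $\mu\le\epsilon$ always holds if $m_0\le0$.*

For $r<r_c$, choose $-\Delta$ to be a non-critical value taken by $\Theta$ on its decreasing stretch. The first and last roots of (15) then have $J>0$. Both are stable at weak damping, so (20) marks the onset of true bistability.

A jump between two coherent states, of the kind proposed in [7], thus occurs in this model. It requires an inverting pump and a cavity with $\kappa<r_c\gamma$.

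### 3.4 Formation of the Condensate

Let $\kappa=\gamma$. Equation (6) no longer contains the field, and $\rho=m_0+\rho_1e^{-2\gamma t}$. For the closed system we set $m_0=\rho$, which may now exceed $\frac12$, and $\rho_1=0$.

Equation (12) is now linear. With $A=\pi m_0-i\Delta$, its Laplace transform is

$$
[F(s)-A]\,\hat u(s)=\lambda_0+\pi\rho_1\hat u(s+2\gamma).
$$

Iteration gives

$$
\hat u(s)=\lambda_0\sum_{k\ge0}(\pi\rho_1)^k\prod_{j=0}^k\frac1{F(s+2j\gamma)-A}.\tag{23}
$$

On any half-plane $\mathrm{Re}\,s\ge\sigma>0$ we have $F(s)=s+O(\ln|s|)$ at large $|s|$. So the series converges like an exponential series, and $\hat u=\lambda_0/s+O(|s|^{-2}\ln|s|)$.

By (i), $F=A$ has at most one root $z$, and it is simple. The only possible poles in the right half-plane are at $z-2j\gamma$. Moving the inversion contour just past $z$ gives $u=\mathcal Ee^{zt}+O(e^{\sigma t})$ with $\sigma<w$, where

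$$
\mathcal E=\frac{\lambda_0}{F'(z)}\sum_{k\ge0}(\pi\rho_1)^k\prod_{j=1}^k\frac1{F(z+2j\gamma)-A}.
$$

For $\gamma>0$ and $\lambda_0\ne0$, this is an entire function of $\rho_1$ that does not vanish at $\rho_1=0$. Its zeros are therefore isolated.

If $w>\gamma$ and $\mathcal E\ne0$, equation (13) gives, with exponentially small error,

$$
\lambda(t)\,e^{i\mu t}\longrightarrow\frac{\mathcal E}{|\mathcal E|}\sqrt{\frac{w-\gamma}{\pi}}.\tag{24}
$$

Suppose instead that $\gamma>0$ and there is no root with $w>\gamma$. Then $e^{-\gamma t}|u|$ tends to a constant or to zero. In either case (13) gives $\lambda\to0$.

**Result 4.** *For $\kappa=\gamma$, and in the closed system, (13) and (23) give the full nonlinear evolution. Whenever a coherent state exists, every non-zero seed converges to it exponentially. For $\gamma>0$ this excludes at most a discrete set of initial densities, and for the closed system there is no exception. If $\gamma>0$ and no coherent state exists, the field decays to zero.*

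### 3.5 Crossover to Laser

As $T\to\infty$ within the scaling limit, $L$ tends to a real constant that can be absorbed into $\Delta$. Equations (6) and (12) then reduce to

$$
\frac{d|\lambda|^2}{dt}=2(\pi m-\kappa)|\lambda|^2,\qquad\dot m=2\gamma(m_0-m)-2\pi m|\lambda|^2 .
$$

These are the rate equations of an ordinary laser [3], with threshold $m_0=\kappa/\pi$.

At finite temperature, (19) shows that an excited fraction $m_0+\frac12>\kappa/\pi$ is both necessary and, for suitable detuning, sufficient. The required fraction is lower than that of the laser by exactly one half.

The laser threshold also appears at $T=0$ for strong decoherence. By (21), the normal state is unstable at arbitrarily large $\gamma$ exactly when $m_0>\kappa/\pi$. For $\kappa\to0$ this is the half-filling criterion that [2] found in the Born approximation. The exact solution shifts it by the cavity loss. It also shows that a window of stable normal state can lie between the weakly damped condensate and the strongly damped laser.

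## 4 Conclusions and Future Directions

At the Toulouse point the condensate and the laser are limits of one soluble equation. Decoherence by pump and decay depletes the condensate linearly and leaves its frequency unchanged. No energy gap is needed to make the condensate robust, since the dressed level has the finite width $w$ even in the closed system.

### 4.1 Future Work

Our solution holds at one value of the phonon coupling, and for $N,\omega_D\to\infty$. It contains no gapped phase, so it says nothing about the line in [2] on which the gap closes. We have not estimated the corrections at finite $N$ or $\omega_D$.

Within the model, stability outside the cases of Result 3 remains open, although (22) reduces it to finding the zeros of an explicit function. Global convergence for $\kappa\ne\gamma$ is also open.

### 4.2 Summary

We have shown

- that incoherent pump and decay preserve the solubility of the Toulouse point, giving the closed equations (6), (12) and (13);
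- that every coherent steady state is related to an equilibrium condensate by the exact law (16);
- that the threshold is given by (19), and at zero temperature in the uniform case by (21);
- that for non-inverting pumps the coherent state is unique, and at zero temperature in the uniform case it is stable at all rates;
- that, in the same case, inverting pumps give bistability below the loss ratio (20);
- that for $\kappa=\gamma$ the growth of the condensate can be solved for all times.

## Bibliography

[1] P. R. Eastham and P. B. Littlewood, Phys. Rev. B **64**, 235101 (2001).

[2] M. H. Szymanska, *Bose Condensation and Lasing in Optical Microstructures, Part 1*, Ph.D. thesis, Cambridge (2001), arXiv:cond-mat/0204294.

[3] H. Haken, Rev. Mod. Phys. **47**, 67 (1975).

[4] M. H. Szymanska, P. B. Littlewood and B. D. Simons, Phys. Rev. A **68**, 013818 (2003).

[5] M. H. Szymańska, J. Keeling and P. B. Littlewood, Phys. Rev. Lett. **96**, 230602 (2006); Phys. Rev. B **75**, 195331 (2007); arXiv:1206.1784.

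[6] M. Yamaguchi, K. Kamide, R. Nii, T. Ogawa and Y. Yamamoto, Phys. Rev. Lett. **111**, 026404 (2013).

[7] R. Hanai, A. Edelman, Y. Ohashi and P. B. Littlewood, Phys. Rev. Lett. **122**, 185301 (2019).

[8] P. Kirton and J. Keeling, Phys. Rev. Lett. **111**, 100404 (2013).

[9] A. Strashko, P. Kirton and J. Keeling, Phys. Rev. Lett. **121**, 193601 (2018).

[10] T. Bode, M. Kajan, F. Meirinhos and J. Kroha, arXiv:2308.00968.

[11] P. Fowler-Wright, B. W. Lovett and J. Keeling, Phys. Rev. Lett. **129**, 173001 (2022).

[12] F. Guinea, V. Hakim and A. Muramatsu, Phys. Rev. B **32**, 4410 (1985).

[13] A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987).

[14] M. Grifoni, M. Sassetti, P. Hänggi and U. Weiss, Phys. Rev. E **52**, 3596 (1995); M. Grifoni, Phys. Rev. E **54**, R3086 (1996).

[15] N. A. Kamar, D. A. Paz and M. F. Maghrebi, arXiv:2305.00110.

[16] N. Read and D. M. Newns, J. Phys. C **16**, L1055 (1983); P. Coleman, Phys. Rev. B **29**, 3035 (1984).

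[17] M. I. Katsnelson and E. Kogan, arXiv:cond-mat/0504332.

[18] T. Mori, J. Stat. Mech. P06005 (2013); F. Carollo and I. Lesanovsky, Phys. Rev. Lett. **126**, 230601 (2021).

[19] J. von Delft and H. Schoeller, Ann. Phys. (Leipzig) **7**, 225 (1998).

[20] S. Dharmadhikari and K. Joag-Dev, *Unimodality, Convexity, and Applications* (Academic Press, 1988), Chapter 1.
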